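\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{construction}[equation]{Construction}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\QCA}{QCA}
\DeclareMathOperator{\FDQC}{FDQC}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
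\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\cM}{\mathcal M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\ol}{\overline}

\begin{document}
\title{Quantum cellular automata on categorical spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Quantum cellular automata on ordinary spin chains were classified by Gross-Nesme-Vogts-Werner.
For spin chains built from a unitary fusion category, Jones and Jones-Lim constructed two invariants, but a classification was known only for special chains.
We give the classification for all fusion spin chains, and also for chains with compact group or Temperley-Lieb symmetry.
Every bounded spread isomorphism comes from regrouping tensor factors in a unitary Morita equivalence.
Up to a finite depth circuit, it is determined by this Morita equivalence and one class in a localized Grothendieck group.
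We find the Morita equivalence by viewing the image of a half-line algebra as a dagger enriched category.
\end{abstract}
\maketitle

\section{Introduction}

The article \cite{GNVW12} classified quantum cellular automata (QCA) on a one-dimensional lattice of qudits: modulo finite depth quantum circuits (FDQC), a QCA is determined by a positive rational index.
In the presence of a symmetry, one replaces the algebra of all local operators by the subalgebra of symmetric ones.
This subalgebra has new automorphisms, such as Kramers-Wannier duality.
For a finite and possibly non-invertible symmetry, it is a \emph{fusion spin chain} $A(\sC,X)$, which assigns $\End(X^{\otimes n})$ to $n$ consecutive sites, where $X$ is an object of a unitary fusion category $\sC$.

Two invariants of QCA on such a chain are known.
The article \cite{Jon24} uses Doplicher-Haag-Roberts bimodules to define a homomorphism $\DHR$ to the braided autoequivalences of the Drinfeld center $Z(\sC)$, and \cite{JL24} defines a real-valued index $\Ind$.
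These articles leave open the problem of computing the group $\QCA/\FDQC$, and in particular of deciding when the two invariants determine it.
They do so for the Fibonacci chain \cite{JL24} and for the regular representation of a finite abelian group \cite{MLC24}.
Related work decides when a duality extends to the full operator algebra \cite{JSW24}, and studies chains with infinite-dimensional local Hilbert spaces \cite{BJ26}.
For QCA on the full algebra which commute with an on-site group, \cite{GSSC20} gives a classification when arbitrary ancillas are allowed.
It also finds further invariants when they are not, but these are incomplete already for $\bbZ/4$ \cite{Zha23}.
To our knowledge, no complete invariant was available for a general fusion spin chain.

In this article, we solve the classification problem, and we allow $\sC$ to have infinitely many simple objects.
Our starting point is the principle of \cite{DHP24} that a dagger module category is the same thing as an enriched category with an \emph{enriched dagger}
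$\kappa:\ol{\cM(n\to m)}\to\cM(m\to n)$.
A bounded spread isomorphism to $A(\sD,Y)$ sends a half-line algebra to an algebra lying between two half-line algebras.
We observe that this intermediate algebra is a $\sD$-enriched category with one object, and that its adjoint operation is an enriched dagger.
It therefore yields a unitary $\sD$-module category.
Comparing these module categories at different points of the line gives the following normal form.

\begin{thmalpha}\label{thm:A}
Let $\sC,\sD$ be unitary tensor categories with strong generators $X,Y$.
Every bounded spread isomorphism $A(\sC,X)\to A(\sD,Y)$ is a regrouping.
\end{thmalpha}

Here, a \emph{regrouping} is built from a unitary Morita equivalence $\sM$ between $\sC$ and $\sD$, objects $U_k\in\sM$ and $V_k\in\sM^{\rm op}$, and unitaries
\[
X^{\otimes L}\cong U_k\otimes V_k,
\qquad\qquad
V_k\otimes U_{k+1}\cong Y^{\otimes L}
\qquad\qquad (k\in\bbZ),
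\]
by bracketing the word $\cdots U_0V_0U_1V_1\cdots$ in its two ways (Construction \ref{const:regroup}).
The construction itself is not new.
For qudits it is the Margolus form of \cite{SW04,GNVW12}.
Dualities from Morita equivalences appear in \cite{AFM20,LDOV23}, and periodic regroupings are essentially the generalized translations of \cite{JL24}.
The content of Theorem \ref{thm:A} is that there are no other examples.

To a regrouping we attach its \emph{flow} $(\sM,\omega)$, where $\omega$ is the class of $U_0$, normalized by its position, in the Grothendieck group of $\sM$ with $X$ and $Y$ inverted (Definition \ref{defn:flow}).
We call $(\sC,X)$ \emph{tame} if $\sC$ is fusion or if $X\otimes\ol X\cong\ol X\otimes X$.

\begin{thmalpha}\label{thm:B}
Let $(\sC,X)$ and $(\sD,Y)$ be tame.
Two bounded spread isomorphisms $A(\sC,X)\to A(\sD,Y)$ differ by a finite depth circuit if and only if their flows are equivalent.
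When $\sC$ and $\sD$ are fusion, the flow gives a bijection
\[
\left\{\,\parbox{4.9cm}{\rm Bounded spread isomorphisms modulo finite depth circuits}\,\right\}
\,\,\cong\,\,
\left\{\,\parbox{3.2cm}{\rm Admissible flows up to equivalence}\,\right\}.
\]
\end{thmalpha}

Here, $(\sM,\omega)$ is \emph{admissible} if $\omega=X^i[U]Y^{-j}$ for some $i,j\in\bbZ$ and some $U\in\sM$ for which there are $V\in\sM^{\rm op}$ and $L\geq1$ with $U\otimes V\cong X^{\otimes L}$ and $V\otimes U\cong Y^{\otimes L}$.
In particular, two fusion spin chains are bounded spread isomorphic exactly when such $\sM,U,V$ exist.
This description is modeled on shift equivalence and the dimension group in symbolic dynamics \cite{Wil73,Kri80}.

We then compute the group of QCA on a single chain.

\begin{thmalpha}\label{thm:C}
Let $\sC$ be a unitary fusion category with strong generator $X$.
For the chain $A(\sC,X)$, there is an exact sequence
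\[
1\longrightarrow G_X/Z_X\longrightarrow \QCA/\FDQC\xrightarrow{\ \DHR\ }\Aut_{\rm br}(Z(\sC)).
\]
The image of $\DHR$ corresponds to those invertible bimodule categories which carry an admissible flow, and $\Ind$ restricts to the dimension on $G_X/Z_X$.
Thus $(\Ind,\DHR)$ is a complete invariant if and only if every element of $G_X$ of dimension $1$ lies in $Z_X$.
\end{thmalpha}

Here, $G_X$ is the group of units of positive dimension in a ring $R_X$, which equals $K_0(\sC)[X^{-1}]$ when the fusion rules are commutative (Definition \ref{defn:RX}).
The subgroup $Z_X$ consists of the classes of invertible objects of $Z(\sC)$.
Both alternatives in the last sentence of Theorem \ref{thm:C} occur.
The two invariants are complete for the regular object of every integral fusion category, which extends \cite{MLC24} to all finite groups.
They are incomplete for a four-dimensional representation of $\bbZ/2$.

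In \S\ref{sec:infinite}, we apply Theorem \ref{thm:B} to QCA commuting with an arbitrary compact group, without ancillas, and to Temperley-Lieb chains.
We do not know whether tameness can be removed from Theorem \ref{thm:B}.
We also leave aside the finer classification in which all isomorphisms and circuits must commute with translation by one site.

\section{Background}

We compose morphisms in the usual order, write tensor products of objects by juxtaposition, and suppress coherence unitaries.
We write $a\subset b$ if there is an isometry $a\to b$, and $d(a)$ for the dimension of $a$.
A \emph{unitary tensor category} is a semisimple rigid $\rm C^*$ tensor category with simple unit.

\subsection{Dagger enriched categories and module categories}

Let $\sD$ be a unitary tensor category.
A \emph{unitary module category} is a semisimple $\rm C^*$ category $\sM$ with a right dagger action of $\sD$.
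It is \emph{tensored} if it has internal homs, i.e., objects $\cM(m\to n)\in\sD$ with natural isomorphisms
\begin{equation}\label{eq:mate}
\sM(ma\to n)\cong\sD(a\to\cM(m\to n)).
\end{equation}
Equivalently, for all $m,n$, the left hand side vanishes for all but finitely many simple $a$.
Morphisms which correspond under \eqref{eq:mate} are called \emph{mates}.

The internal homs form a $\sD$-enriched category, and the dagger of $\sM$ is recorded by isomorphisms $\kappa:\ol{\cM(n\to m)}\to\cM(m\to n)$.
By \cite[Thm.~A]{DHP24}, this gives a 2-equivalence between tensored dagger module categories and tensored dagger $\sD$-categories.
For $\sM=\sD$, the internal hom from $W$ to $W$ is $\ol WW$.

\begin{fact}[{\cite{NY18,ADC19}}]\label{fact:2cat}
Let $\fD$ be the 2-category of indecomposable tensored unitary $\sD$-module categories, dagger module functors, and module natural transformations.
Every object of $\fD$ is the category of modules for a connected Q-system in $\sD$, and the 1-morphisms are given by bimodules.
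In particular, $\fD$ is a rigid $\rm C^*$ 2-category with semisimple hom categories and simple units.
\end{fact}

We write composition of 1-morphisms of $\fD$ as a tensor product.
We identify an object $U\in\sM$ with the 1-morphism $a\mapsto Ua$ from $\sD$ to $\sM$, so that $\End_\fD(\sD)=\sD$.
The 1-morphisms $\sM\to\sD$ are the duals of objects of $\sM$, and they form the category $\sM^{\rm op}$.
If $Z$ is a nonzero 1-morphism, then $d(Z)\geq1$, tensoring with $Z$ is faithful, and $1\subset Z\ol Z$.

\begin{defn}
A \emph{unitary Morita equivalence} from $\sC$ to $\sD$ is an object $\sM\in\fD$ together with a unitary tensor equivalence $F:\sC\to\End_\fD(\sM)$.
We usually suppress $F$ and regard $\sM$ as a $\sC$-$\sD$ bimodule category.
An \emph{equivalence} between two of these is a unitary equivalence of bimodule categories.
\end{defn}

\subsection{Spin chains}

\begin{defn}
An object $X\in\sC$ is a \emph{strong generator} if for every $a\in\sC$, we have $a\subset X^n$ for all sufficiently large $n$.
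The \emph{spin chain} $A=A(\sC,X)$ is the union of the $*$-algebras $A_{[m,n)}:=\End(X^{n-m})$ for integers $m<n$, where the inclusions tensor with identities on either side.
We write $A_{\geq m}$ and $A_{<m}$ for the unions over the intervals in the corresponding half-lines.
In the same way, any sequence $(T_k)_{k\in\bbZ}$ of composable nonzero 1-morphisms in $\fD$ gives a chain $\bigcup\End(T_k\cdots T_{k'-1})$.
\end{defn}

\begin{rem}\label{rem:blocking}
Suppose $X$ is not invertible and every simple object lies in all sufficiently large powers of $X$.
Then $X$ is a strong generator.
Indeed, some power contains $1\oplus a$ with $a$ simple, and if $a\not\cong1$, another power contains $1\oplus\ol a$.
So some power contains $1\oplus1$, and multiplicities grow without bound.
For fusion categories, our definition therefore agrees with the usual one when $X\not\cong 1$.
\end{rem}

\begin{defn}
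A \emph{bounded spread isomorphism} $\alpha:A\to B$ of spin chains is a $*$-isomorphism for which there is an $R$ such that $\alpha(A_{[m,n)})\subset B_{[m-R,n+R)}$ and $\alpha^{-1}(B_{[m,n)})\subset A_{[m-R,n+R)}$ for all $m<n$.
When $A=B$, we call $\alpha$ a \emph{QCA}.

A \emph{layer} is an automorphism $\Ad(\prod w_k)$, where the \emph{gates} $w_k$ are unitaries supported on disjoint intervals of bounded length.
A \emph{finite depth circuit} is a finite composite of layers.
\end{defn}

A bounded spread isomorphism conjugates a layer to a product of commuting gates with supports of bounded length and bounded overlap, which is a circuit.
So it does not matter on which side we compose with circuits.
Grouping a fixed number of sites into one changes neither the QCA nor the circuits.

The next lemma is a form of Haag duality (compare \cite{Jon24}).
Its proof is the standard Jones projection argument.

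\begin{lem}\label{lem:commutant}
Let $Y$ be a strong generator of $\sD$, and let $P,Z$ be nonzero 1-morphisms in $\fD$ such that $PZY$ is defined.
If $f\in\End(PZ)$ and $f\otimes1_{Y^n}$ commutes with $1_P\otimes\End(ZY^n)$ for all $n$, then $f\in\End(P)\otimes1_Z$.
The mirror statement holds for a strong generator of $\End_\fD(\sM)$ placed on the left.
\end{lem}
\begin{proof}
Since $\ol ZZ\subset Y^n$ for large $n$, the morphism $f\otimes1_{\ol ZZ}$ commutes with $1_P\otimes\End(Z\ol ZZ)$.
Let $r:1\to Z\ol Z$ be the coevaluation, rescaled to be an isometry.
As tensoring with $Z$ is faithful, $f\otimes1_{\ol Z}$ commutes with $1_P\otimes rr^\dag$.
Setting $f_0:=(1_P\otimes r^\dag)(f\otimes1_{\ol Z})(1_P\otimes r)$, we get
\[
(f\otimes1_{\ol Z})(1_P\otimes r)=(1_P\otimes r)f_0=(f_0\otimes1_Z\otimes1_{\ol Z})(1_P\otimes r).
\]
So $f$ and $f_0\otimes1_Z$ have the same mate, and they are equal.
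\end{proof}

\begin{cor}\label{cor:Haag}
In $A(\sC,X)$, the algebras $A_{<m}$ and $A_{\geq m}$ are each other's commutants, and they have trivial center.
\end{cor}

\subsection{Regroupings}

\begin{construction}\label{const:regroup}
A \emph{regrouping datum} from $(\sC,X)$ to $(\sD,Y)$ with parameters $(L,i,j)$, where $L\geq1$ and $i,j\in\bbZ$, consists of
\begin{itemize}
\item a unitary Morita equivalence $\sM$ from $\sC$ to $\sD$,
\item 1-morphisms $U_k:\sD\to\sM$ and $V_k:\sM\to\sD$ for $k\in\bbZ$, and
\item unitaries $u_k:X^L\to U_kV_k$ and $v_k:V_kU_{k+1}\to Y^L$.
\end{itemize}
We call $[kL+i,(k+1)L+i)$ the $k$-th \emph{source block} and $[kL+j,(k+1)L+j)$ the $k$-th \emph{target block}.
Applying $u_k$ on the $k$-th source block identifies $A(\sC,X)$ with the chain of the sequence $\dots,U_k,V_k,U_{k+1},\dots$.
Applying $v_k$ identifies this chain with $A(\sD,Y)$, with $V_kU_{k+1}$ sent to the $k$-th target block.
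The composite $\alpha$ is the associated \emph{regrouping}.
It sends the $k$-th source block into the target blocks $k-1$ and $k$, and similarly for its inverse, so it has bounded spread.
\end{construction}

We will use the following three operations on regrouping data.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:gates}
Replacing $u_k$ by $u_kg_k$ and $v_k$ by $h_kv_k$, for unitaries $g_k\in\End(X^L)$ and $h_k\in\End(Y^L)$, replaces $\alpha$ by $\Ad(\prod h_k)\circ\alpha\circ\Ad(\prod g_k)$.
\item\label{R:transport}
Transporting the datum along unitary isomorphisms of the $U_k$ and $V_k$ does not change $\alpha$.
Neither does replacing $(U_k,V_k)$ by $(\Phi U_k,V_k\ol\Phi)$ for an equivalence $\Phi:\sM\to\sM'$.
\item\label{R:coarsen}
For $q\geq0$ and $p=2q+1$, the words
\[
\widetilde U_k:=U_{pk}V_{pk}\cdots U_{pk+q},
\qquad\qquad
\widetilde V_k:=V_{pk+q}U_{pk+q+1}\cdots V_{pk+2q}
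\]
give a datum for the same $\alpha$ with parameters $(pL,i,j+qL)$.
We have $\widetilde U_k\cong X^{rL}U_{pk+r}Y^{(q-r)L}$ for every $0\leq r\leq q$, and $\widetilde V_k\cong Y^{qL}V_{pk+2q}$.
\end{enumerate}

\section{Every bounded spread isomorphism is a regrouping}

In this section, we fix $\alpha:A=A(\sC,X)\to B=A(\sD,Y)$ of spread $R$.
We also fix $\ell\geq R$ large enough that there is an isometry $t:1\to X^L$, where $L:=2\ell$.
We will construct a datum for $\alpha$ with parameters $(2\ell,0,\ell)$.

\subsection{The enriched category of a cut}

\begin{lem}\label{lem:factor}
Let $W\in\sD$ be nonzero.
Suppose we are given subspaces $\sN(a\to b)\subset\sD(Wa\to Wb)$ for all $a,b\in\sD$ such that
\begin{enumerate}[label={\rm(N\arabic*)}]
\item\label{N1} $1_W\otimes g\in\sN(a\to b)$ for all $g:a\to b$,
\item\label{N2} $\sN$ is closed under composition and under $-\otimes1_c$ for $c\in\sD$, and
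\item\label{N3} $\sN$ is closed under $\dag$.
\end{enumerate}
Then there are a tensored unitary module category $\sM$, an object $U$ which generates $\sM$, and a faithful dagger module functor $V:\sM\to\sD$ with $VU=W$ which maps $\sM(Ua\to Ub)$ onto $\sN(a\to b)$.
\end{lem}
\begin{proof}
Form the category with one object $Ua$ for each $a\in\sD$ and hom spaces $\sN(a\to b)$.
By \ref{N2} and \ref{N3}, it is a $\rm C^*$ category with finite-dimensional hom spaces.
By \ref{N1} and \ref{N2}, it has the dagger action $(Ua)c:=U(ac)$.
Let $\sM$ be its completion under direct sums and subobjects.
The inclusion $Ua\mapsto Wa$ extends to a faithful dagger module functor $V$.
Since $V$ is faithful and $\sD$ is tensored, so is $\sM$.
\end{proof}

\begin{rem}
This is the passage from enriched categories to module categories of \cite{DHP24}, preceded by a completion.
By \ref{N1} and \ref{N2}, the mates of the spaces $\sN(a\to1)$ define a unital subalgebra object of $\ol WW$, which is a $\sD$-category with one object.
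Condition \ref{N3} says that the enriched dagger $\kappa$ preserves it.
This subalgebra is the internal hom $\cM(U\to U)$.
\end{rem}

\begin{construction}\label{const:cut}
Fix $k\in\bbZ$, and let $W=Y^L$ be the object on the sites $[kL-\ell,kL+\ell)$.
By bounded spread,
\[
S_k:=\alpha(A_{<kL})\subset B_{<kL+\ell}=\bigcup_m\End(Y^mW).
\]
Let $\sN_k(a\to b)$ consist of all $f:Wa\to Wb$ such that
\[
(1_{Y^m}\otimes f)(x\otimes1_a)=(x\otimes1_b)(1_{Y^m}\otimes f)
\qquad\qquad\forall\, m,\ \forall\, x\in S_k\cap\End(Y^mW).
\]
Conditions \ref{N1} and \ref{N2} are clear, and \ref{N3} holds because $S_k$ is a $*$-algebra.
Lemma \ref{lem:factor} gives a module category $\sM_k$, an object $U_k\in\sM_k$, and a functor $V_{k-1}:\sM_k\to\sD$ with $V_{k-1}U_k=Y^L$.

By Corollary \ref{cor:Haag}, the commutant of $S_k$ is $\alpha(A_{\geq kL})$, and this algebra lies in $B_{\geq kL-\ell}$.
Hence
\begin{equation}\label{eq:halfline}
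\alpha(A_{\geq kL})=\bigcup_n\ 1_{V_{k-1}}\otimes\End(U_kY^n).
\end{equation}
A decomposition of $\sM_k$ would give a nontrivial central projection in this algebra.
So $\sM_k$ is indecomposable by Corollary \ref{cor:Haag}, and $\sM_k\in\fD$.
\end{construction}

The chain $B$ is now the chain of the sequence $\dots,U_k,V_k,U_{k+1},\dots$.
We set $T_k:=U_kV_k:\sM_{k+1}\to\sM_k$.

\begin{lem}\label{lem:intervals}
For $k<k'$, we have $\alpha(A_{[kL,k'L)})=\End(T_k\cdots T_{k'-1})$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:commutant}, $A_{[kL,k'L)}$ is the commutant of $A_{\geq k'L}$ in $A_{\geq kL}$.
By \eqref{eq:halfline}, any element of $\alpha(A_{\geq kL})$ is an endomorphism of $PZ$, where $P=T_k\cdots T_{k'-1}$ and $Z=U_{k'}Y^n$ for some $n$.
By \eqref{eq:halfline} for $k'$ and Lemma \ref{lem:commutant}, it commutes with $\alpha(A_{\geq k'L})$ if and only if it lies in $\End(P)\otimes1_Z$.
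\end{proof}

\begin{lem}\label{lem:generate}
Let $c\in\End_\fD(\sM_k)$.
For all large $k'$, we have $c\subset P\ol P$, where $P=T_k\cdots T_{k'}$.
\end{lem}
\begin{proof}
We have $P=U_kY^nV_{k'}$ with $n=(k'-k)L$.
For large $n$, both $\ol{U_k}cU_k$ and $1$ are contained in $Y^n$.
Hence $c\subset U_k(\ol{U_k}cU_k)\ol{U_k}\subset U_kY^n\ol{Y^n}\,\ol{U_k}\subset P\ol P$.
\end{proof}

\subsection{Recovering the tensor category}

It remains to identify the $\sM_k$ with each other and $\End_\fD(\sM_k)$ with $\sC$.
We use the isometry $t:1\to X^L$ as a vacuum.
By Lemma \ref{lem:intervals}, $\alpha$ sends the projection $tt^\dag\in A_{[kL,(k+1)L)}$ to $t_kt_k^\dag$ for some isometry $t_k:I_k\to T_k$.

\begin{lem}\label{lem:vacuum}
The 1-morphism $I_k:\sM_{k+1}\to\sM_k$ is invertible.
\end{lem}
\begin{proof}
Let $P=T_{k+1}\cdots T_{k'}$.
The corner of $\End(X^LX^n)$ cut out by $tt^\dag\otimes1$ is isomorphic to $\End(X^n)$.
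By Lemma \ref{lem:intervals}, $\End(I_kP)$ and $\End(P)$ therefore have the same dimension.
Write $\ol{I_k}I_k\cong1\oplus c$.
Taking mates,
\[
\dim\End(I_kP)=\dim\Hom(\ol{I_k}I_k,P\ol P)=\dim\End(P)+\dim\Hom(c,P\ol P).
\]
By Lemma \ref{lem:generate}, $c=0$.
Thus $d(I_k)=1$, and so $I_k\ol{I_k}\cong1$ as well.
\end{proof}

Using the $I_k$, we identify every $\sM_k$ with $\sM:=\sM_0$.
Explicitly, choose invertible $J_k:\sM_k\to\sM$ with $J_0=1$ and $J_{k+1}\cong J_kI_k$, and replace $U_k$ by $J_kU_k$ and $V_k$ by $V_k\ol{J_{k+1}}$.
Lemmas \ref{lem:intervals} and \ref{lem:generate} remain true, and now $T_k\in\End_\fD(\sM)$ and $t_k:1\to T_k$.

\begin{prop}\label{prop:hopping}
There are a unitary tensor equivalence $F:\sC\to\End_\fD(\sM)$ and unitaries $u_k:F(X^L)\to T_k$ such that for all $k<k'$ and $f\in A_{[kL,k'L)}$,
\[
\alpha(f)=(u_k\otimes\cdots\otimes u_{k'-1})\,F(f)\,(u_k\otimes\cdots\otimes u_{k'-1})^\dag.
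\]
\end{prop}
\begin{proof}
For a finite set $S\subset\bbZ$, let $X_S:=(X^L)^{|S|}$, and let $T_S$ be the product of the $T_k$ for $k\in S$ in increasing order.
Choose an interval $[k,k')$ containing $S$.
Inserting $t$, respectively the $t_n$, at the positions outside $S$ gives isometries
\[
\iota_S:X_S\to(X^L)^{k'-k},\qquad\qquad\iota'_S:T_S\to T_k\cdots T_{k'-1},
\]
and $\alpha(\iota_S\iota_S^\dag)=\iota'_S\iota'^\dag_S$.
For $S,S'\subset[k,k')$ and $f:X_S\to X_{S'}$, define
\[
F_{S',S}(f):=\iota'^\dag_{S'}\,\alpha(\iota_{S'}f\iota_S^\dag)\,\iota'_S:T_S\to T_{S'}.
\]
Enlarging the interval tensors the argument of $\alpha$ with copies of $tt^\dag$, so this does not depend on the interval.
The maps $F_{S',S}$ are bijective by Lemma \ref{lem:intervals}, and they respect composition and $\dag$.
They also respect $f_1\otimes f_2$ whenever $S_1\cup S_1'$ lies to the left of $S_2\cup S_2'$.

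Define unitaries $u_k:=F_{\{k\},\{0\}}(1_{X^L}):T_0\to T_k$ and $u_S:=\bigotimes_{k\in S}u_k$.
We claim that
\begin{equation}\label{eq:hop}
F_{S',S}(1)=u_{S'}u_S^\dag\qquad\qquad\text{whenever }|S|=|S'|.
\end{equation}
For singletons, this follows from compatibility with composition.
If $S'$ is obtained from $S$ by moving one point to an adjacent vacant position, it then follows from compatibility with tensor products.
Any two sets of the same size are connected by such moves, which proves \eqref{eq:hop}.

By \eqref{eq:hop}, the morphism
\[
F(f):=u_{S'}^\dag F_{S',S}(f)u_S:T_0^{|S|}\to T_0^{|S'|}
\]
does not depend on the choice of $S,S'$ of the given sizes.
Thus $F$ is a fully faithful dagger functor on the powers of $X^L$.
It is strictly monoidal, as we may compute $F(f_1\otimes f_2)$ by placing $f_1$ to the left of $f_2$.
Every object of $\sC$ is contained in a power of $X^L$, so $F$ extends to a fully faithful unitary tensor functor on $\sC$.
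Its essential image is closed under products, duals, and subobjects, and it contains every $T_k$.
By Lemma \ref{lem:generate}, $F$ is an equivalence.
Taking $S=S'=[k,k')$ gives the formula for $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:hopping}, $\alpha$ is the regrouping associated to $(\sM,F)$, the 1-morphisms $U_k,V_k$, the unitaries $u_k$, and the identifications $v_k:V_kU_{k+1}\cong Y^L$ from Construction \ref{const:cut}.
\end{proof}

Note that the proof gives a datum with parameters $(2\ell,0,\ell)$ for \emph{every} sufficiently large $\ell$.

\section{Classification by the flow}

\subsection{The flow is an invariant}

Let $\sM$ be a unitary Morita equivalence from $\sC$ to $\sD$.
Left multiplication by $X$ and right multiplication by $Y$ are commuting endomorphisms of $K_0(\sM)$.
We write $K(\sM)$ for the group obtained by inverting both.
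Its elements have the form $X^{-m}\xi Y^{-n}$ with $\xi\in K_0(\sM)$, and $\xi$ vanishes in $K(\sM)$ if and only if $X^n\xi Y^n=0$ for some $n$.

\begin{defn}\label{defn:flow}
The \emph{flow} of a regrouping datum with parameters $(L,i,j)$ is the pair $(\sM,\omega)$, where
\[
\omega:=X^i[U_0]Y^{-j}\in K(\sM).
\]
Flows $(\sM,\omega)$ and $(\sM',\omega')$ are \emph{equivalent} if some equivalence $\sM\to\sM'$ sends $\omega$ to $\omega'$.
\end{defn}

Since $X^LU_{k+1}\cong U_kV_kU_{k+1}\cong U_kY^L$, we have
\begin{equation}\label{eq:anycut}
\omega=X^{kL+i}[U_k]Y^{-kL-j}\qquad\qquad\forall\,k\in\bbZ.
\end{equation}

\begin{prop}\label{prop:unique}
Any two regrouping data for the same isomorphism $\alpha$ have equivalent flows.
\end{prop}
\begin{proof}
Choose $i_0$ at most both values of $i$, and $j_0$ at least both values of $j$.
For the first datum, set $U:=X^{i-i_0}U_0Y^{j_0-j}$, and define $U'\in\sM'$ in the same way for the second.
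It suffices to find an equivalence $\sM\to\sM'$ which sends $U$ to $U'$.

The unitaries $u_k$ for $k<0$ and $v_k$ for $k\geq0$ identify $B$ with $\bigcup_{m,n}\End(X^mUY^n)$.
Under this identification, the left factor $\End(X^m)$ is $\alpha(A_{[i_0-m,i_0)})$, and the right factor $\End(Y^n)$ is $B_{[j_0,j_0+n)}$.
By Lemma \ref{lem:commutant}, $\End(X^mUY^n)$ is the commutant of $\alpha(A_{<i_0-m})\cup B_{\geq j_0+n}$.
The same holds for $U'$.
We thus obtain $*$-isomorphisms
\[
\varphi:\End(X^mUY^n)\to\End(X^mU'Y^n)\qquad\qquad(m,n\geq0)
\]
which are compatible with the inclusions, and which are the identity on $\End(X^m)$ and on $\End(Y^n)$.

Let $f:aUb\to a'Ub'$, where $a,a'\in\sC$ and $b,b'\in\sD$.
Choose isometries from $a,a'$ to some $X^m$ and from $b,b'$ to some $Y^n$.
They induce isometries $s:aUb\to X^mUY^n$ and $s':a'Ub'\to X^mUY^n$.
Using the same letters for $U'$, define
\[
\Phi(f):=s'^\dag\varphi(s'fs^\dag)s:aU'b\to a'U'b'.
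\]
For fixed $m,n$, two choices differ by partial isometries in $\End(X^m)$ and $\End(Y^n)$, so they give the same $\Phi(f)$.
If $r:c\to X^p$ is an isometry, then $\varphi(rr^\dag\otimes g)=rr^\dag\otimes\varphi(g)$.
Taking $c=1$ and $p$ large shows that $\Phi(f)$ does not depend on $m$.
Taking $c$ arbitrary then shows that $\Phi(1_c\otimes f)=1_c\otimes\Phi(f)$.
The same argument applies on the right.
Finally, $\Phi(g\otimes1_U\otimes h)=g\otimes1_{U'}\otimes h$.

So $\Phi$ is a fully faithful dagger bimodule functor on the objects $aUb$.
These objects generate $\sM$ under subobjects, and their images generate $\sM'$.
Hence $\Phi$ extends to the required equivalence.
\end{proof}

By Theorem \ref{thm:A} and Proposition \ref{prop:unique}, every bounded spread isomorphism has a flow which is well defined up to equivalence.

\begin{prop}\label{prop:invariant}
If $\gamma$ is a finite depth circuit on $B$, then $\gamma\circ\alpha$ and $\alpha$ have equivalent flows.
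\end{prop}
\begin{proof}
We may assume that $\gamma$ is one layer whose gates have supports of length at most $r$.
Choose a datum for $\alpha$ with parameters $(2\ell,0,\ell)$, where $\ell\geq R+r$.
A gate $w$ either lies in a target block or straddles a point $kL+\ell$.
In the second case, $\alpha^{-1}(w)$ lies in the $k$-th source block.
Since the gates commute, we get
$\gamma\circ\alpha=\Ad(\prod h_k)\circ\alpha\circ\Ad(\prod g_k)$,
with $h_k$ and $g_k$ supported in the $k$-th target and source blocks respectively.
By \ref{R:gates}, $\gamma\circ\alpha$ has a datum with the same $\sM$ and the same $U_k$.
\end{proof}

\subsection{The flow is complete}

Tameness enters only through the next lemma, which gives a uniform bound on the size of the gates.

\begin{lem}\label{lem:tame}
If $(\sC,X)$ and $(\sD,Y)$ are tame, there is an $n$ such that $X^n\xi Y^n=0$ for every $\xi\in K_0(\sM)$ which vanishes in $K(\sM)$.
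\end{lem}
\begin{proof}
Let $s$ be left multiplication by $X$ on $K_0(\sM)$.
If $\sC$ is fusion, then $K_0(\sM)$ has finite rank, so the kernels of the powers of $s$ stabilize.
Otherwise, give $K_0(\sM)$ the inner product for which the simple objects are orthonormal.
The adjoint $s^*$ is left multiplication by $\ol X$, which commutes with $s$.
If $s^2\xi=0$, then $\|s^*s\xi\|^2=\|s^2\xi\|^2=0$, and so $s\xi=0$.
Thus the kernels stabilize again.
The same holds for right multiplication by $Y$, and the two operators commute.
\end{proof}

\begin{prop}\label{prop:complete}
Suppose $(\sC,X)$ and $(\sD,Y)$ are tame.
If $\alpha$ and $\alpha'$ have equivalent flows, then they differ by a finite depth circuit.
\end{prop}
\begin{proof}
Choose data for $\alpha$ and $\alpha'$ with the same parameters.
By \ref{R:transport}, we may assume that they have the same $\sM$ and the same $\omega$.
By \eqref{eq:anycut}, every $[U_k]-[U_k']$ vanishes in $K(\sM)$.
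Lemma \ref{lem:tame} gives a single $n$ with $X^nU_kY^n\cong X^nU'_kY^n$ for all $k$.
After applying \ref{R:coarsen} with $q=2n$ to both data, we have $U_k\cong U_k'$ for all $k$.
It follows that
\[
Y^LV_k'\cong V_{k-1}U_kV_k'\cong V_{k-1}X^L\cong V_{k-1}U_kV_k\cong Y^LV_k.
\]
After applying \ref{R:coarsen} once more with $q=1$, we have both $U_k\cong U_k'$ and $V_k\cong V_k'$ for all $k$.

Isomorphic objects of a $\rm C^*$ category are unitarily isomorphic.
By \ref{R:transport}, we may therefore assume that the two data differ only in the unitaries $u_k$ and $v_k$.
By \ref{R:gates}, $\alpha'$ is obtained from $\alpha$ by composing with one layer on each side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first statement is Propositions \ref{prop:invariant} and \ref{prop:complete}.
An admissible flow is realized by the constant datum $U_k=U$, $V_k=V$ with parameters $(L,i,j)$.

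Conversely, take any datum when $\sC$ and $\sD$ are fusion.
Then $\sM$ has finitely many simple objects and $d(U_k)\leq d(X)^L$, so $U_k\cong U_{k'}$ for some $k<k'$.
Set $U:=U_k$ and $V:=V_kU_{k+1}\cdots V_{k'-1}$.
Then $UV\cong X^{(k'-k)L}$ and $VU\cong Y^{(k'-k)L}$, and the flow is admissible by \eqref{eq:anycut}.
\end{proof}

\section{The group of QCA on a fusion spin chain}

In this section, $\sC=\sD$ is fusion and $X=Y$.
Every invertible bimodule category over $\sC$ has a unitary structure \cite[Cor.~3.8]{CGGH23}, and every equivalence between unitary ones is isomorphic to a unitary equivalence \cite{Reu23}.
So the equivalence classes of unitary Morita autoequivalences form the Brauer-Picard group, which is identified with $\Aut_{\rm br}(Z(\sC))$ in \cite[Thm.~1.1]{ENO10}.

\subsection{Comparison with the known invariants}

The index of \cite{JL24} is given by
\[
\Ind(\alpha)^2=\frac{[A''_{\geq-\ell}:\alpha(A_{\geq0})'']}{[A''_{\geq-\ell}:A''_{\geq0}]}\qquad\qquad(\ell\text{ large}),
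\]
where the $\rm II_1$ factors are the completions in the unique trace.
(Using left half-lines instead inverts the index.)
The dimension extends to $K(\sM)$ by $d(X^{-m}\xi X^{-n}):=d(\xi)d(X)^{-m-n}$.

\begin{lem}\label{lem:compare}
If $\alpha$ has flow $(\sM,\omega)$, then $\DHR(\alpha)$ is the class of $\sM$, and $\Ind(\alpha)=d(\omega)^{-1}$.
\end{lem}
\begin{proof}
The 1-morphisms among $\sM$ and $\sD$ form an indecomposable multifusion category $\mathsf E$.
Restriction to its two corners gives equivalences $Z(\mathsf E)\to Z(\sC)$ and $Z(\mathsf E)\to Z(\sD)$, and the resulting autoequivalence of $Z(\sC)$ is the class of $\sM$.
For $z\in Z(\mathsf E)$, consider $H_z:=\varinjlim\Hom(P,zP)$, where $P$ runs over the finite subwords of $\cdots U_kV_k\cdots$.
The connecting maps tensor with identities and use the half-braiding to keep $z$ on the left.
Then $H_z$ is a bimodule over the chain, and $z\mapsto H_z$ is a tensor functor under composition.
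The words made of whole source blocks are cofinal, and along them $H_z$ completes to the DHR bimodule which \cite{Jon24} assigns to $z|_\sC$.
Along target blocks, it completes to the one assigned to $z|_\sD$.
This proves the first claim.

By \eqref{eq:halfline} and Wenzl's index formula \cite{Wen88}, the two indices in the definition of $\Ind(\alpha)$ are $d(V_{-1})^2$ and $d(X)^{2\ell}$.
As $d(V_{-1})d(U_0)=d(X)^{2\ell}$, we get $\Ind(\alpha)=d(X)^\ell/d(U_0)=d(\omega)^{-1}$.
\end{proof}

\subsection{The kernel of $\DHR$}

We also write $X$ for its class in $K_0(\sC)$.
Let $e\in\bbQ[X]\subset K_0(\sC)\otimes\bbQ$ be the idempotent for which $eX$ is invertible in $e\bbQ[X]$ and $(1-e)X$ is nilpotent.
For $n<0$, we write $X^n$ for the corresponding power of $eX$.
The map $X^{-m}\xi X^{-n}\mapsto X^{-m}(e\xi e)X^{-n}$ embeds $K(\sC)$ in the corner of $K_0(\sC)\otimes\bbQ$ cut out by $e$.

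\begin{defn}\label{defn:RX}
Let $R_X$ be the ring with unit $e$ which consists of all $\xi X^{-n}$, where $n\geq1$ and $\xi\in K_0(\sC)$ commutes with some positive power of $X$.
Let $G_X$ be the group of units $g\in R_X$ with $d(g)>0$.
Let $Z_X\subset G_X$ be the central subgroup of elements $e[z]$, where $z$ is an invertible object of $Z(\sC)$.
\end{defn}

\begin{lem}\label{lem:PF}
If $g\in G_X$, then $gX^n$ is the class of an object for all large $n$.
\end{lem}
\begin{proof}
Write $g=\xi X^{-m}$, so that $gX^n=\xi X^{n-m}$ for large $n$.
By the Perron-Frobenius theorem, $X^n/d(X)^n$ converges to a positive multiple of $\Omega:=\sum_ad(a)[a]$, where the sum is over simple objects.
Since $\xi\Omega=d(\xi)\Omega$ and $d(\xi)>0$, all coefficients of $\xi X^{n-m}$ are eventually positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The statement about the image follows from Theorem \ref{thm:B} and Lemma \ref{lem:compare}.
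By the same results, the kernel of $\DHR$ is in bijection with the equivalence classes of admissible flows $(\sC,\omega)$.

Suppose $\omega=X^i[U]X^{-j}$ with $UV\cong X^L\cong VU$.
Then $[U]$ and $[V]$ commute with $X^L$, so $\omega\in G_X$.
Conversely, let $g\in G_X$, and choose a large $n$ such that $g$ commutes with $X^n$.
By Lemma \ref{lem:PF}, there are objects with $[U]=gX^n$ and $[V]=g^{-1}X^n$.
They form a constant datum with parameters $(2n,0,n)$ and flow $g$.
Every bimodule autoequivalence of $\sC$ is given by tensoring with an invertible object of $Z(\sC)$.
So the flow identifies the kernel with the set $G_X/Z_X$.

It remains to compute products.
Given $g,g'\in G_X$, choose one $n$ and objects $U,V,U',V'$ as above.
Let $\alpha$ be the regrouping for $(U,V)$ with parameters $(2n,0,n)$.
Let $\beta$ be the regrouping for $(U',V')$ with parameters $(2n,n,2n)$, which has flow $g'$.
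The target blocks of $\alpha$ are the source blocks of $\beta$.
Hence $\beta\circ\alpha$ is the regrouping with parameters $(4n,0,2n)$ given by
\[
X^{4n}\cong U(VU)V\cong(UU')(V'V),
\qquad\qquad
(V'V)(UU')\cong V'(U'V')U'\cong X^{4n}.
\]
Its flow is $[UU']X^{-2n}=gg'$.
Thus $\alpha\mapsto\omega^{-1}$ is a group isomorphism from the kernel to $G_X/Z_X$.
It carries $\Ind$ to $d$ by Lemma \ref{lem:compare}.
\end{proof}

\begin{cor}\label{cor:Galois}
If every nonzero eigenvalue of $X$ on $K_0(\sC)$ is a Galois conjugate of $d(X)$, then $(\Ind,\DHR)$ is a complete invariant.
\end{cor}
\begin{proof}
The eigenvalue $d(X)$ is a simple root of the characteristic polynomial, and hence so are its conjugates.
So $e(K_0(\sC)\otimes\bbQ)$ has the same dimension as the field $\bbQ(d(X))$.
Since $d$ maps the former onto the latter, it is injective on $R_X$.
\end{proof}

\begin{ex}
Let $\sC\not\simeq\mathsf{Vec}$ be integral of global dimension $N$, and let $X=\bigoplus_aa^{\oplus d(a)}$.
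Then $X^2=NX$, so $R_X\cong\bbZ[1/N]$, and Corollary \ref{cor:Galois} applies.

Moreover, $\DHR$ is surjective.
Given $\sM$, we have $d(m)d(m')=d(m\ol{m'})\in\bbZ$ for all simple $m,m'\in\sM$.
So there is a squarefree $s$ such that every $d(m)/\sqrt s$ is an integer.
Let $U:=\bigoplus_mm^{\oplus d(m)/\sqrt s}$ and $V:=\ol U^{\oplus s}$.
Frobenius reciprocity gives $\sum_{m'}d(m')[m'\ol m]=d(m)X$, and hence $\sum_md(m)^2=N$.
Therefore $UV\cong X^{\oplus N}\cong X^2$, and similarly $VU\cong X^2$.
If $N$ has $r$ distinct prime divisors, we obtain an exact sequence
\[
1\longrightarrow\bbZ^r\longrightarrow\QCA/\FDQC\longrightarrow\Aut_{\rm br}(Z(\sC))\longrightarrow1.
\]
For $\sC=\Rep(G)$ with $G$ abelian, this is the classification of \cite{MLC24}.
\end{ex}

\begin{ex}
For the Fibonacci chain, $R_X=\bbZ[\phi]$ and $G_X=\phi^\bbZ$, in agreement with \cite{JL24}.
For the even part of $SU(2)_5$ with $d(X)=2\cos(\pi/7)$, the ring $R_X$ is the ring of integers of a totally real cubic field.
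The kernel of $\DHR$ is then $\bbZ^2$ by Dirichlet's unit theorem, so it is not generated by translation.
\end{ex}

\begin{ex}
Let $\sC=\Rep(\bbZ/2)$ with sign representation $\sigma$, and let $X=3+\sigma$.
Evaluating characters gives $X=(4,2)$, $R_X=\bbZ[1/2]\times\bbZ[1/2]$, and $G_X/Z_X\cong\bbZ^2$.
The factorization $X^3=4(9+7\sigma)$ gives a QCA with flow $4X^{-1}=(1,2)$.
It has trivial $\Ind$ and trivial $\DHR$, but infinite order modulo circuits.
The second coordinate of the flow is an invariant of the kind found in \cite{GSSC20}.
\end{ex}

\section{Chains with infinitely many simple objects}\label{sec:infinite}

\subsection{Compact groups}

Let $H$ be a unitary representation of a compact group $G$ with $2\leq n:=\dim H<\infty$.
Let $\mathcal F$ be the algebra of all local operators on $\bigotimes_\bbZ H$.
The object $X:=H^{\otimes n}\otimes(\det H)^{-1}$ contains the unit and has trivial determinant, so its dual is contained in one of its powers.
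By Remark \ref{rem:blocking}, it is a strong generator of the subcategory $\sC\subset\Rep(G)$ which it generates.
The pair $(\sC,X)$ is tame, and $\mathcal F^G=A(\sC,X)$ after grouping $n$ sites.

\begin{cor}
Two QCA on $\mathcal F$ which commute with $G$ differ by a finite depth circuit with $G$-invariant gates if and only if their restrictions to $\mathcal F^G$ have equivalent flows.
\end{cor}
\begin{proof}
By Theorem \ref{thm:B}, it suffices to show that a QCA $\beta$ which commutes with $G$ and fixes $\mathcal F^G$ pointwise is such a circuit.
Finite permutations of the sites are implemented by unitaries in $\mathcal F^G$, so $\beta$ commutes with them.
If $x$ is supported at one site, then $\beta(x)$ is a local operator invariant under the permutations fixing that site, so it is supported there.
Hence $\beta=\bigotimes\Ad(w)$ for a single unitary $w$ on $H$.
As $\beta$ commutes with $G$, we have $gwg^{-1}=\chi(g)w$ for a character $\chi$.
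Taking determinants gives $\chi^n=1$.
So $\beta$ is a layer with the $G$-invariant gates $w^{\otimes n}$.
\end{proof}

This gives a complete invariant for the strong equivalence of \cite{GSSC20,Zha23}, in which no new ancillas are allowed.

\subsection{Temperley-Lieb chains}

Let $\sT$ be the Temperley-Lieb category with loop parameter $\delta\geq2$ and generating object $x$.
Let $\sD$ be its even part.
The Temperley-Lieb chain assigns $\End(x^n)$ to $n$ sites, and it equals $A(\sD,x^2)$ after grouping sites in pairs.

\begin{cor}
Every QCA on the Temperley-Lieb chain is a translation followed by a finite depth circuit, and $\QCA/\FDQC\cong\bbZ$.
\end{cor}
\begin{proof}
By \cite{ADC19}, every connected Q-system in $\sT$ is isomorphic to $\ol yy$ for a simple object $y$.
By Fact \ref{fact:2cat}, every $\sM\in\fD$ is therefore equivalent to the even or the odd part of $\sT$.
In both cases, $\End_\fD(\sM)$ is $\sD$ acting by left tensoring.

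The simple objects of $\sT$ have distinct dimensions.
So a unitary tensor autoequivalence of $\sD$ sends the Q-system $x^2=\ol xx$ to an isomorphic Q-system.
The unit and multiplication of this Q-system generate $\sD$ as a dagger tensor category, so the autoequivalence is isomorphic to the identity.

Thus any regrouping datum gives a factorization $U_0V_0\cong x^{2L}$ in $\sT$.
Since $K_0(\sT)=\bbZ[x]$, we get $U_0\cong x^r$ for some $r$, and the flow is that of a translation.
The flows of distinct translations are inequivalent, as their dimensions are distinct powers of $\delta$.
Theorem \ref{thm:B} now applies because $x^2$ is self-dual.
\end{proof}

\end{document}
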